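\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{question}[definition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\newcommand{\ul}{\underline}
\newcommand{\cS}{\mathcal S}

\title[The variable hierarchy of word equations]{Strictness of the variable hierarchy\\ of word equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

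\begin{document}

\begin{abstract}
We show that the languages expressible by word equations with a given number of variables form a hierarchy that is strict at every level. This answers a question of Karhum\"aki, Mignosi and Plandowski. The lower bounds persist in the presence of negation, regular constraints and arbitrary length constraints.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $A$ be a finite alphabet with at least two letters. A \emph{word equation} is an equation $U=V$ whose sides are words in the letters of $A$ and in variables ranging over the free monoid $A^*$. A language $L\subseteq A^*$ is \emph{expressible with $k$ variables} if it is the set of values taken by one variable in the solutions of a word equation with at most $k$ variables. We write $\nu(L)$ for the least such $k$. Expressible languages are the diophantine sets of the free monoid. They have been studied in logic, in combinatorics on words and in connection with string constraint solving, see \cite{BS,KMP00,DGGM}.

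Over the natural numbers a fixed number of auxiliary variables, for instance nine, is enough to define every diophantine set \cite{Jones}. In 2001, Karhum\"aki, Mignosi and Plandowski \cite{KMP01} raised the corresponding problem for words:

\begin{question}\label{q:main}
Are there expressible languages $L$ with $\nu(L)$ arbitrarily large?
\end{question}

They found languages that need at least three, four and five variables, and we know of no better lower bound in the literature. The two-variable case was analysed in detail by Ilie and Plandowski \cite{IP}. We answer Question~\ref{q:main} in a sharp form:

\begin{theorem}[Corollary \ref{cor:hierarchy}]\label{intro:main}
For every $n\geq1$, the language
\[
 S_n=\{y_1^2y_2^2\cdots y_n^2: y_1,\dots,y_n\in A^*\}
\]
is expressible with $n+1$ variables but not with $n$ variables.
\end{theorem}

The lower bound holds for a much larger class of definitions. One may use any Boolean combination of equations, of conditions of membership in regular languages, and of arbitrary, not even computable, conditions on the lengths of the variables.

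Theorem~\ref{intro:main} is a special case of an exact formula. A \emph{pattern} is a nonempty word $\alpha$ consisting of variables only, and its \emph{language} $L(\alpha)$ is the set of words obtained by substituting elements of $A^*$ for the variables.

\begin{theorem}[Corollary \ref{cor:patterns}]
Let $L\neq A^*$ be the language of a pattern, and let $n$ be the least number of distinct variables in a pattern with language $L$. Then $\nu(L)=n+1$.
\end{theorem}

For equations without constraints, the regular languages already answer Question~\ref{q:main}:

\begin{theorem}[Theorem \ref{thm:regular}]
For $b\in A$ and $n\geq2$ we have $\nu\big((A^*bb)^{n-1}A^*\big)=n+1$.
\end{theorem}

We also show that $n$ auxiliary variables are needed to say that each of $n$ given words is a square (Proposition~\ref{prop:tuples}), and that the analogous hierarchy in free groups is strict (Proposition~\ref{prop:groups}).

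The proofs for words are elementary and have two steps. In Section~\ref{sec:formal} we take a carefully chosen word of the language, together with values of the auxiliary variables, and lift this solution to a larger alphabet. In Section~\ref{sec:hull} we pass to the free hull of the lifted solution. The defect theorem bounds the size of its basis in terms of the number of variables. On the other hand, the basis elements can be modified independently without leaving the language, and in Sections \ref{sec:patterns} and \ref{sec:regular} we show that this forces the basis to be large.

\begin{remark}
Turning well-separated subwords into new letters is Merzlyakov's method for constructing formal solutions in free groups \cite{Mer}. Altering those positions of a solution that an equation does not fix is a standard tool for proving inexpressibility \cite{BS,KMP00}. Long blocks of distinct subwords were used to recover a morphism between patterns by Jiang, Salomaa, Salomaa and Yu \cite{JSSY}. Bounding a number of quantifiers from below by counting the generators of a substructure containing the witnesses is a technique of Daans, Dittmann and Fehm \cite[Section 2]{DDF}, who apply it to fields.
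\end{remark}

\section{Equations with constraints}

\noindent
We first describe the class of definitions to which our lower bounds apply. Throughout, $a$ and $b$ are two distinct letters of $A$, and $h\colon A^*\to M$ is a morphism to an arbitrary monoid. A \emph{term} is a word in the letters of $A$ and in variables.

\begin{definition}
An \emph{$h$-constraint} is a condition $(h(U_1),\dots,h(U_l))\in R$, where the $U_i$ are terms and $R$ is any subset of $M^l$. An \emph{$h$-formula} is a Boolean combination of word equations and $h$-constraints. For an $h$-formula $\psi$ we write $\|\psi\|$ for the sum of the lengths of all sides of all equations occurring in $\psi$.

For $D\subseteq(A^*)^k$ we let $\rk_h(D)$ be the least $m$ such that
\[
 D=\{\ul x\in(A^*)^k:\psi(\ul x,\ul z)\text{ holds for some }\ul z\in(A^*)^m\}
\]
for some $h$-formula $\psi$, and $\rk_h(D)=\infty$ if there is no such $m$. If $M$ is the trivial monoid we write $\rk(D)$.
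\end{definition}

\begin{remark}
The number $\rk(D)$ is the existential rank of $D$ in the monoid $A^*$ in the sense of \cite{DDF}; see also \cite{Pasten}. For every expressible language $L$ we have
\begin{equation}\label{eq:compare}
 \rk_h(L)\leq\rk(L)\leq\nu(L)-1.
\end{equation}
\end{remark}

If $h$ is injective, then $\rk_h$ vanishes identically. Our only assumption on $h$ will be that it is not injective.

\begin{example}
Given finitely many regular languages, choose a morphism $h_0$ to a finite monoid that recognises all of them, and put $h(w)=(h_0(w),(|w|_c)_{c\in A})$, where $|w|_c$ counts the occurrences of $c$ in $w$. Membership in the given languages is an $h$-constraint, and so is every condition on lengths or on numbers of occurrences of letters. The morphism $h$ is not injective, since the $|A|^l$ words of length $l$ have only polynomially many images.
\end{example}

\begin{remark}
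The assumption $|A|\geq2$ is needed. Over the alphabet $\{a\}$, a language of finite rank is definable in Presburger arithmetic. It is therefore defined by a finite disjunction of equations $X=a^cZ^d$, and has rank at most $1$.
\end{remark}

\section{Markers and formal solutions}\label{sec:formal}

\noindent
In this section we lift a given assignment of words to a larger alphabet, without changing which equations of a formula it satisfies.

\begin{definition}
A \emph{marker set} is a finite set $\Xi\subseteq A^*$ of words of a common length at least $2$ such that no nonempty proper prefix of an element of $\Xi$ is a suffix of an element of $\Xi$. Its elements are called \emph{markers}.
\end{definition}

Thus two distinct occurrences of markers in a word are always disjoint. In particular, a product of markers contains no occurrences of markers other than the displayed ones. Every subset of a marker set is a marker set.

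\begin{lemma}\label{lem:markers}
\leavevmode
\begin{enumerate}
\item If $W$ is a set of words of length $\lambda$, then $\{a^{\lambda+1}bwb:w\in W\}$ is a marker set.
\item If $h$ is not injective, there are arbitrarily large marker sets on which $h$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nonempty proper prefix that is also a suffix ends in $b$, and hence begins with $a^{\lambda+1}$. But $a^{\lambda+1}$ occurs in each of our words only at the beginning.

(2) Let $u\neq v$ with $h(u)=h(v)$ and $|u|\leq|v|$. If $u$ is a prefix of $v$, choose $c\in A$ such that $uc$ is not a prefix of $v$; otherwise choose any $c\in A$. Then $ucv$ and $vcu$ are distinct words with the same length and the same image under $h$. Apply (1) to $W=\{ucv,vcu\}^k$, which has $2^k$ elements.
\end{proof}

For a marker set $\Xi$, let $A_\Xi$ be the alphabet obtained from $A$ by adding a \emph{new letter} $[\xi]$ for each $\xi\in\Xi$. Let $\sigma\colon A_\Xi^*\to A^*$ be the morphism that fixes $A$ and sends $[\xi]$ to $\xi$. We call a word over $A_\Xi$ \emph{reduced} if none of its factors belongs to $\Xi$. For $w\in A^*$ we denote by $\hat w\in A_\Xi^*$ the word obtained by replacing every occurrence of every $\xi\in\Xi$ by $[\xi]$.

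\begin{lemma}\label{lem:reduced}
The morphism $\sigma$ maps the reduced words bijectively onto $A^*$, with inverse $w\mapsto\hat w$.
\end{lemma}

\begin{proof}
Clearly $\hat w$ is reduced and $\sigma(\hat w)=w$. Let $W$ be reduced and $w=\sigma(W)$. An occurrence of a marker in $w$ either is the image of a new letter of $W$ or is disjoint from all such images. In the second case it would be a factor of $W$, which is excluded. Hence $\hat w=W$.
\end{proof}

We say that a factorisation $w=w_1\cdots w_l$ \emph{cuts} a marker $\xi$ if some occurrence of $\xi$ in $w$ is not contained in a single factor $w_i$. Each of the $l-1$ boundaries lies in the interior of at most one occurrence of a marker, so at most $l-1$ markers are cut.

\begin{definition}
Let $\psi$ be an $h$-formula and $\ul w$ an assignment of words to its variables. Each side $U$ of an equation in $\psi$ gives a factorisation of $U(\ul w)$ with one factor for each symbol of $U$. A marker set is \emph{uncut} for $(\psi,\ul w)$ if none of these factorisations cuts any of its elements.
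\end{definition}

\begin{proposition}\label{prop:lift}
Let $\psi$ be an $h$-formula and $\ul w=(w_1,\dots,w_r)$ an assignment to its variables.
\begin{enumerate}
\item Among pairwise disjoint subsets $\Xi_1,\dots,\Xi_J$ of a marker set, at least $J-\|\psi\|$ are uncut for $(\psi,\ul w)$.
\item Suppose that $\Xi$ is uncut for $(\psi,\ul w)$, and put $\ul{\hat w}=(\hat w_1,\dots,\hat w_r)$. For every equation $U=V$ in $\psi$, the words $U(\ul{\hat w})$ and $V(\ul{\hat w})$ are reduced, and they are equal if and only if $U(\ul w)=V(\ul w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
At most $\|\psi\|$ markers are cut altogether, which gives (1). In (2), every occurrence of a marker in $U(\ul w)$ lies within the value of a single occurrence of a variable. Hence $U(\ul{\hat w})=\widehat{U(\ul w)}$, and likewise for $V$. Now apply Lemma~\ref{lem:reduced}.
\end{proof}

All our applications start from the following words. Let $N\geq n$, and suppose we are given a marker set that is the disjoint union of sets $\Xi_1,\dots,\Xi_J$ with $N$ elements each. Choose distinct $\xi_{j,1},\dots,\xi_{j,n}\in\Xi_j$ for each $j$, and put
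\begin{equation}\label{eq:generic}
 y_i=\xi_{1,i}\,\xi_{2,i}\cdots\xi_{J,i}\qquad(i=1,\dots,n).
\end{equation}

\section{The free hull of a solution}\label{sec:hull}

\noindent
We now bound the number of independent pieces of a lifted assignment, and show that these pieces can be modified. We use the defect theorem, see \cite{BPPR} or \cite[Section 1.2]{Lothaire}.

\begin{fact}\label{fact:defect}
Let $S$ be a finite set of nonempty words. There is a smallest free submonoid containing $S$, called the \emph{free hull} of $S$. Its basis $B$ satisfies $B=S$ or $|B|<|S|$.
\end{fact}

For the rest of this section fix an $h$-formula $\psi$, an assignment $\ul w=(w_1,\dots,w_r)$ satisfying $\psi$, and a marker set $\Xi$ that is uncut for $(\psi,\ul w)$. Let $S$ consist of the letters of $A$ and the nonempty words among $\hat w_1,\dots,\hat w_r$, and let $B$ be the basis of the free hull of $S$ in $A_\Xi^*$. Every element of $B^*$ has a unique \emph{$B$-factorisation} as a product of elements of $B$. Since a letter is not a product of shorter words, $A\subseteq B$.

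\begin{lemma}\label{lem:count}
If $\hat w_1$ is nonempty and does not belong to $B$, then $|B\setminus A|\leq r-1$.
\end{lemma}

\begin{proof}
We have $B\neq S$, and so $|B|<|S|\leq|A|+r$.
\end{proof}

\begin{definition}
A \emph{site} $s$ is an occurrence of a nonempty factor in a word of $B\setminus A$. We denote this factor by $c(s)$. Two sites are \emph{disjoint} if they lie in different words of $B$, or lie in the same word and do not overlap.

Let $\cS$ be a set of pairwise disjoint sites and $\chi\colon\cS\to\Xi$ a map. We let $\rho_\chi\colon B^*\to A_\Xi^*$ be the morphism that sends $\beta\in B$ to the word obtained by replacing each site $s\in\cS$ lying in $\beta$ by the letter $[\chi(s)]$.
\end{definition}

The morphism $\rho_\chi$ is well defined because $B^*$ is free on $B$, and it fixes every letter of $A$.

\begin{proposition}\label{prop:modify}
Let $\cS$ be a set of pairwise disjoint sites, and let $N>\|\psi\|+|\cS|^2$. For each $s\in\cS$ let $\Xi(s)\subseteq\Xi$ be a set of $N$ markers, all with image $h(\sigma(c(s)))$ under $h$. Then there is an injective map $\chi\colon\cS\to\Xi$ with $\chi(s)\in\Xi(s)$ for all $s$, such that the words
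\[
 w_k'=\sigma(\rho_\chi(\hat w_k))\qquad(k=1,\dots,r)
\]
satisfy $\psi$.
\end{proposition}

\begin{proof}
We choose $\chi$ so that every constraint and every equation in $\psi$ has the same truth value at $\ul w'$ as at $\ul w$. First let $\chi$ be any map with $\chi(s)\in\Xi(s)$ for all $s$. The morphisms $h\sigma\rho_\chi$ and $h\sigma$ agree on $B$. Hence $h(w_k')=h(w_k)$ for all $k$, which takes care of the constraints. For every term $U$ we have
\begin{equation}\label{eq:terms}
 U(\ul w')=\sigma\big(\rho_\chi(U(\ul{\hat w}))\big).
\end{equation}
By Proposition~\ref{prop:lift}(2), each equation of $\psi$ that holds at $\ul w$ therefore holds at $\ul w'$.

It remains to treat the equations that fail at $\ul w$, of which there are at most $\|\psi\|$. Regard the elements of $\cS$ as further letters, and define $\rho\colon B^*\to(A_\Xi\cup\cS)^*$ like $\rho_\chi$, but replacing each site $s$ by the letter $s$. The morphism $\rho$ is injective, since substituting $c(s)$ for $s$ is a left inverse. We have $\rho_\chi=\bar\chi\circ\rho$, where $\bar\chi$ is the letter-to-letter morphism that fixes $A_\Xi$ and sends $s$ to $[\chi(s)]$. Moreover, for $W\in B^*$, every factor of $\rho_\chi(W)$ that lies in $A^*$ is a factor of $W$. So $\rho_\chi$ maps reduced words to reduced words.

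Let $U=V$ be an equation of $\psi$ that fails at $\ul w$. By Proposition~\ref{prop:lift}(2), the words $U(\ul{\hat w})$ and $V(\ul{\hat w})$ are reduced and distinct. Their images $P$ and $Q$ under $\rho$ are thus distinct. By \eqref{eq:terms} and Lemma~\ref{lem:reduced}, the equation holds at $\ul w'$ only if $\bar\chi(P)=\bar\chi(Q)$. This is impossible if $|P|\neq|Q|$. If $|P|=|Q|$, fix a position at which $P$ and $Q$ differ. It is then enough that $\bar\chi$ does not identify the two letters in that position.

Adding all pairs of distinct sites, we obtain at most $\|\psi\|+|\cS|^2$ pairs of distinct letters of $A_\Xi\cup\cS$ that $\bar\chi$ must keep distinct. These pairs do not depend on $\chi$. If the values $\chi(s)\in\Xi(s)$ are chosen independently and uniformly, each pair is identified with probability at most $1/N$. Hence some choice identifies none of them.
\end{proof}

\section{Pattern languages}\label{sec:patterns}

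\noindent
In this section we compute the rank of every pattern language and deduce that the hierarchy is strict. We assume throughout that $h$ is not injective.

\begin{definition}[\cite{RS}]
Let $\alpha$ be a pattern whose variables are exactly $Y_1,\dots,Y_n$. It is \emph{morphically primitive} if the identity is the only endomorphism of $\{Y_1,\dots,Y_n\}^*$ that fixes $\alpha$.
\end{definition}

\begin{example}\label{ex:squares}
The pattern $\alpha=Y_1^2\cdots Y_n^2$ is morphically primitive. Indeed, its only nonempty square factors are the $Y_i^2$. An endomorphism $g$ fixing $\alpha$ therefore has $|g(Y_i)|\leq1$ for all $i$. Comparing lengths gives $|g(Y_i)|=1$, and so $g$ is the identity.
\end{example}

\begin{theorem}\label{thm:patterns}
Let $\alpha$ be a morphically primitive pattern of length at least $2$ with $n$ distinct variables. Let $L\subseteq L(\alpha)$ contain $\alpha(y_1,\dots,y_n)$ for all nonempty words $y_1,\dots,y_n$. Then $\rk_h(L)\geq n$.
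\end{theorem}

\begin{proof}
Write $\alpha=Y_{i_1}\cdots Y_{i_l}$, and suppose that $L$ is defined by an $h$-formula $\psi(X,Z_1,\dots,Z_m)$. Put $J=\|\psi\|+l$ and choose $N>\|\psi\|+l^4$. By Lemma~\ref{lem:markers}(2) there is a marker set with $JN$ elements on which $h$ is constant. Form the words $y_i$ of \eqref{eq:generic} from it, put $x=\alpha(y_1,\dots,y_n)\in L$, and choose $\ul z$ such that $\psi(x,\ul z)$ holds.

By Proposition~\ref{prop:lift}(1) there is a set $I$ of $l$ indices such that $\Xi=\bigcup_{j\in I}\Xi_j$ is uncut for $\psi$ and $\ul w=(x,\ul z)$. Let $B$ be the basis defined in Section~\ref{sec:hull}. For $j\in I$, the new letters of $\hat x$ that come from $\Xi_j$ are, from left to right,
\[
 [\xi_{j,i_1}],\ [\xi_{j,i_2}],\ \dots,\ [\xi_{j,i_l}].
\]
The $p$-th of these occupies a certain position in a certain factor of the $B$-factorisation of $\hat x$, and so determines a site $s_{j,p}$ of length one. Different positions of $\hat x$ may determine the same site, but $s_{j,p}=s_{j',q}$ implies $j=j'$ and $i_p=i_q$.

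\emph{Step 1: There is $j\in I$ such that $s_{j,p}=s_{j,q}$ whenever $i_p=i_q$.}
Apply Proposition~\ref{prop:modify} to the set $\cS$ of all $s_{j,p}$, which has at most $l^2$ elements, with $\Xi(s_{j,p})=\Xi_j$. We obtain an injective map $\chi$ such that $x'=\sigma(\rho_\chi(\hat x))$ lies in $L$. Hence $x'=\alpha(y_1',\dots,y_n')$ for some $y_i'\in A^*$. This is a factorisation of $x'$ into $l$ factors, so it cuts at most $l-1$ markers. Fix $j\in I$ such that it cuts no marker from $\Xi_j$.

For $w\in A^*$, let $\tau(w)$ be the list of the occurrences of markers from $\Xi_j$ in $w$, read from left to right and viewed as a word over the alphabet $\Xi_j$. The word $x'$ is a product of markers, so by the choice of $j$ we have
\begin{equation}\label{eq:tau}
 \chi(s_{j,1})\cdots\chi(s_{j,l})=\tau(x')=\tau(y'_{i_1})\cdots\tau(y'_{i_l}).
\end{equation}
As $\chi$ is injective and $s_{j,p}$ determines $i_p$, there is a letter-to-letter morphism $f$ with $f(\chi(s_{j,p}))=Y_{i_p}$ for all $p$. Applying $f$ to \eqref{eq:tau} shows that the endomorphism $Y_i\mapsto f(\tau(y_i'))$ fixes $\alpha$. It is therefore the identity, and each $\tau(y_i')$ has length one. Now \eqref{eq:tau} gives $\chi(s_{j,p})=\tau(y'_{i_p})$ for all $p$, and the claim follows from the injectivity of $\chi$.

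\emph{Step 2: We have $|B\setminus A|\geq n$ and $\hat x\notin B$.}
By Step 1, all occurrences of $[\xi_{j,i}]$ in $\hat x$ determine the same site. Let $\beta_i\in B\setminus A$ be the word containing it. Let $\theta\colon A_\Xi^*\to\{Y_1,\dots,Y_n\}^*$ send $[\xi_{j,i}]$ to $Y_i$ and erase all other letters, so that $\theta(\hat x)=\alpha$. Step 1 shows the following for every $\beta$ occurring in the $B$-factorisation of $\hat x$:
\begin{equation}\label{eq:blocks}
 \text{if $Y_i$ occurs in $\theta(\beta)$, then $\beta=\beta_i$ and $Y_i$ occurs in $\theta(\beta)$ exactly once.}
\end{equation}

Suppose that $\beta_i=\beta_k$ with $i\neq k$. Let $g$ be the endomorphism that sends $Y_i$ to $\theta(\beta_i)$, erases the other variables occurring in $\theta(\beta_i)$, and fixes all remaining variables. By \eqref{eq:blocks}, $g$ fixes $\theta(\beta)$ for each $\beta$ in the $B$-factorisation of $\hat x$, and hence fixes $\alpha$. But $g$ erases $Y_k$, contradicting morphic primitivity. Thus $\beta_1,\dots,\beta_n$ are distinct. If $\hat x$ belonged to $B$, every $\beta_i$ would equal $\hat x$. Then $n=1$, and $\alpha=Y_1$ by \eqref{eq:blocks}, contrary to $l\geq2$.

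Lemma~\ref{lem:count} with $r=m+1$ now yields $n\leq|B\setminus A|\leq m$.
\end{proof}

\begin{corollary}\label{cor:hierarchy}
For every $n\geq1$ we have $\rk_h(S_n)=\rk(S_n)=n$ and $\nu(S_n)=n+1$.
\end{corollary}

\begin{proof}
The equation $X=Y_1^2\cdots Y_n^2$ shows that $\nu(S_n)\leq n+1$. Combine this with Theorem~\ref{thm:patterns}, Example~\ref{ex:squares} and \eqref{eq:compare}.
\end{proof}

\begin{corollary}\label{cor:patterns}
Let $L\neq A^*$ be the language of a pattern, and let $n$ be the least number of distinct variables in a pattern with language $L$. Then $\rk_h(L)=n$ and $\nu(L)=n+1$.
\end{corollary}

\begin{proof}
Let $L=L(\alpha)$, where $\alpha$ has $n$ variables. Then $\nu(L)\leq n+1$, and $|\alpha|\geq2$ since $L\neq A^*$. By Theorem~\ref{thm:patterns} and \eqref{eq:compare}, it suffices to recall why $\alpha$ is morphically primitive, cf.~\cite{RS}. An endomorphism that fixes $\alpha$ and erases no variable is the identity, by comparing lengths. Suppose that $g$ fixes $\alpha$ and erases $Y_i$, and let $\alpha'$ be obtained from $\alpha$ by deleting $Y_i$. Then $g(\alpha')=\alpha$. So each of $\alpha$ and $\alpha'$ is a morphic image of the other, and $L(\alpha')=L$. This contradicts the minimality of $n$.
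\end{proof}

With several free variables, Lemma~\ref{lem:count} is too weak to give a useful bound. In the following case it can be replaced by a parity argument.

\begin{proposition}\label{prop:tuples}
The set $D_n=\{(y_1^2,\dots,y_n^2):y_1,\dots,y_n\in A^*\}$ has $\rk_h(D_n)=n$.
\end{proposition}

\begin{proof}
The upper bound is clear. Let $D_n$ be defined by an $h$-formula $\psi$ with $m$ auxiliary variables. Form the words \eqref{eq:generic} with $J=\|\psi\|+1$ and $N>\|\psi\|+4n^2$, using a marker set on which $h$ is constant. Put $x_i=y_i^2$ and choose $\ul z$ such that $\psi(\ul x,\ul z)$ holds. Choose $j$ such that $\Xi=\Xi_j$ is uncut, and let $B$ be the corresponding basis.

The word $\hat x_i$ contains exactly two new letters, both equal to $[\xi_{j,i}]$. Apply Proposition~\ref{prop:modify} to the at most $2n$ sites of length one determined by these letters, with $\Xi(s)=\Xi$. If the two letters of $\hat x_i$ determined different sites, the two halves of the resulting word $x_i'$ would differ, although $x_i'$ is a square. So they determine the same site, and the word $\beta_i\in B$ containing it has exactly one new letter, namely $[\xi_{j,i}]$.

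Let $\kappa\colon A_\Xi^*\to\mathbb F_2^n$ count the letters $[\xi_{j,1}],\dots,[\xi_{j,n}]$ modulo $2$, and let $E$ be the span of $\kappa(\hat z_1),\dots,\kappa(\hat z_m)$. If $u$ and $uv$ lie in the submonoid $\kappa^{-1}(E)$, then so does $v$. This submonoid is therefore generated by a prefix code, and is free. It contains $A$, the $\hat x_i$ and the $\hat z_k$, and hence it contains $B$. Thus $E$ contains the standard basis vectors $\kappa(\beta_i)$, and $m\geq n$.
\end{proof}

\begin{remark}
Fields behave quite differently. In characteristic different from $2$, the set of $n$-tuples of squares can be defined with a single quantifier \cite[Proposition 3.8]{DDF}.
\end{remark}

\section{Regular languages}\label{sec:regular}

\noindent
We now consider formulas without constraints, so $h$ is trivial. This allows us to use sites of any length.

\begin{theorem}\label{thm:regular}
For $n\geq2$, the language $R_n=(A^*bb)^{n-1}A^*$ has $\rk(R_n)=n$ and $\nu(R_n)=n+1$.
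\end{theorem}

\begin{proof}
The equation $X=Y_1bbY_2\cdots bbY_n$ expresses $R_n$. By \eqref{eq:compare} it suffices to show that $m\geq n$ whenever $R_n$ is defined by a Boolean combination of equations $\psi(X,Z_1,\dots,Z_m)$.

Lemma~\ref{lem:markers}(1) with $W=\{aaa,aba\}^k$ gives arbitrarily large sets of markers that begin with $a$, end with $b$ and do not contain $bb$. Use these to form the words \eqref{eq:generic}, with $J=\|\psi\|+1$ and $N>\|\psi\|+n$, and put
\[
 x=y_1\,b\,y_2\,b\cdots b\,y_n.
\]
This word contains exactly $n-1$ occurrences of $bb$, and they are pairwise disjoint. So $x\in R_n$, and $\psi(x,\ul z)$ holds for some $\ul z$. Choose $j$ such that $\Xi=\Xi_j$ is uncut, and let $B$ be the corresponding basis. The new letters of $\hat x$ are $[\xi_{j,1}],\dots,[\xi_{j,n}]$, in this order, each occurring once.

Suppose that two of them lie in the same factor $\beta$ of the $B$-factorisation of $\hat x$. Then $\beta$ contains $[\xi_{j,i}]$ and $[\xi_{j,i+1}]$ for some $i$, and $\beta$ occurs only once in the factorisation. Let $s$ be the site in $\beta$ that begins with $[\xi_{j,i}]$ and ends with $[\xi_{j,i+1}]$. Proposition~\ref{prop:modify} with $\cS=\{s\}$ and $\Xi(s)=\Xi$ gives a word $x'\in R_n$ that arises from $x$ by replacing $y_i\,b\,y_{i+1}$ with
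\[
 \xi_{1,i}\cdots\xi_{j-1,i}\;\chi(s)\;\xi_{j+1,i+1}\cdots\xi_{J,i+1}.
\]
As this is a product of markers, $x'$ contains only $n-2$ occurrences of $bb$, a contradiction.

The $n$ new letters of $\hat x$ therefore lie in $n$ different factors. These are distinct elements of $B\setminus A$, since they contain different new letters. As $n\geq2$, we also have $\hat x\notin B$. Lemma~\ref{lem:count} gives $n\leq m$.
\end{proof}

\section{Free groups}

\noindent
We close with the analogue for the free group $F$ on $A$. Here the work of Sections \ref{sec:formal} and \ref{sec:hull} can be replaced by a theorem of Kharlampovich--Myasnikov \cite{KM} and Sela \cite{Sela}:

\begin{fact}\label{fact:tarski}
A non-abelian free factor of a finitely generated free group is an elementary subgroup.
\end{fact}

Let $F_n$ be the free group on $Y_1,\dots,Y_n$. An element $w\in F_n$ is a \emph{test word} if every endomorphism of $F_n$ that fixes $w$ is an automorphism. An example is $Y_1^2\cdots Y_n^2$, see \cite{Turner}.

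\begin{proposition}\label{prop:groups}
Let $w\in F_n$ be a test word that is not part of a basis. Then every existential formula with constants from $F$ that defines $\{w(\ul g):\ul g\in F^n\}$ in $F$ has at least $n$ quantifiers.
\end{proposition}

\begin{proof}
Suppose that $\psi$ is quantifier-free and that $F$ satisfies
\begin{equation}\label{eq:sentence}
 \forall X\,\big(\exists Z_1,\dots,Z_m\ \psi(X,\ul Z)\ \leftrightarrow\ \exists T_1,\dots,T_n\ X=w(\ul T)\big).
\end{equation}
By Fact~\ref{fact:tarski}, so does $G=F*F_n$. Hence $\psi(w,\ul z)$ holds for some $\ul z\in G^m$. Let $H$ be the subgroup of $G$ generated by $F$, $w$ and $\ul z$. It is finitely generated and free, and $F$ is a free factor of $H$ by the Kurosh subgroup theorem. So $H$ also satisfies \eqref{eq:sentence}, and $w=w(t_1,\dots,t_n)$ for some $t_i\in H$.

Let $\pi\colon G\to F_n$ be the retraction that kills $F$. The endomorphism $Y_i\mapsto\pi(t_i)$ fixes $w$, and is therefore surjective. Thus $F_n=\pi(H)$ is generated by $w,\pi(z_1),\dots,\pi(z_m)$. If $m<n$, these at most $n$ generators form a basis of $F_n$, contrary to the assumption on $w$.
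\end{proof}

For all languages whose rank we have computed, allowing Boolean combinations of equations saves no variable. We do not know how far this extends.

\begin{question}
Is $\nu(L)-\rk(L)$ bounded as $L$ ranges over the expressible languages?
\end{question}

\end{document}
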